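\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\title{Associated varieties of ordinary modules via the determinant trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villarreal showed that a simple ordinary module $M$ over a conical, simple, self-dual, quasi-lisse vertex algebra $V$ satisfies $\dim X_M=\dim X_V$, and hence $X_M=X_V$ if $X_V$ is irreducible. We give a one-page proof that $X_M=X_V$, without assuming that $V$ is quasi-lisse or that $X_V$ is irreducible. We make explicit the finite generation that the original proof uses tacitly, and show by an example that it cannot simply be omitted.
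\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation}
Let $V=\bigoplus_{\Delta\in\frac12\Z_{\ge0}}V_\Delta$ be a conformal vertex algebra with $V_0=\C\vac$ and $\dim V_\Delta<\infty$. We consider ordinary modules $M=\bigoplus_{d\in\frac12\Z_{\geq 0}}M_{h+d}$, where the $M_{h+d}$ are finite-dimensional $L_0$-eigenspaces, and we write $|m|=d$ for $m\in M_{h+d}$. For $v\in V_\Delta$, the mode $v_{(j)}$ raises $|m|$ by $\Delta-j-1$.

The contragredient of $M$ is denoted by $M'$, and $V$ is \emph{self-dual} if $V\cong V'$. Conical vertex algebras may in general have weights in $\frac1{r_0}\Z$. However, the contragredient action involves $z^{-2L_0}$, so self-duality forces the weights into $\frac12\Z$.

Let $C_2(M)$ be the span of all $v_{(-2)}m$, and put $\ov M=M/C_2(M)$. Then $R=\ov V$ is a graded commutative algebra with $R_0=\C$, and $\ov M$ is a graded $R$-module under $\bar v\,\bar m=\ov{v_{(-1)}m}$. The module $M$ is \emph{finitely strongly generated} if $\ov M$ is finitely generated over $R$. For such $M$, Arakawa \cite[\S3.2]{A12} defines the associated varieties
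\[
X_V=\operatorname{Specm}R,\qquad
X_M=\operatorname{supp}_R\ov M=\{\mathfrak p\in X_V:\mathfrak p\supset\Ann_R\ov M\}.
\]

\subsection*{Known results}
Arakawa \cite{A15} proved $X_M=X_V$ for simple ordinary modules over admissible affine vertex algebras. Miyamoto \cite[Corollary 2]{Mi} proved that a simple self-dual vertex operator algebra is $C_2$-cofinite if some nonzero module and its contragredient both are.

The best general result I know is Villarreal's \cite[Theorem 3.5]{V}: if $V$ is simple, self-dual and quasi-lisse, and $M$ is simple and ordinary, then $\dim X_M=\dim X_V$; if $X_V$ is also irreducible, then $X_M=X_V$. His proof, the only one I know, starts from an intertwining operator of type $\binom{V}{M\ M'}$ and has three steps:
\begin{enumerate}
\item a spanning lemma, proved by nested inductions;
\item a comparison of Hilbert series and their pole orders, which gives $\dim X_V\le\dim X_M+1$;
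\item a parity argument with Poisson ideals and symplectic leaves, which removes the $+1$.
\end{enumerate}

\subsection*{What is new}
We replace these three steps by one determinant and obtain a stronger conclusion.

\begin{theorem}\label{main}
Let $V$ be simple and self-dual, and let $M\neq0$ be an ordinary module. Suppose that $\ov M$ and $\ov{M'}$ are generated over $R$ by $s$ and $t$ homogeneous elements respectively. Then $a^{st}=0$ for every homogeneous $a\in\Ann_R\ov M$. Consequently
\[
X_M=X_V .
\]
\end{theorem}

This gives both conclusions of Villarreal's theorem. It does not require $V$ to be quasi-lisse, $X_V$ to be irreducible, or $M$ to be simple. The proof uses no dimension theory and no Poisson geometry.

\subsection*{The finiteness hypothesis}
Finite generation of $\ov M$ and $\ov{M'}$ is not printed in \cite[Theorem 3.5]{V}, but the proof there relies on it. The proof of \cite[Proposition 3.3]{V} applies the Hilbert--Serre theorem to both modules. The proof of \cite[Lemma 3.1]{V} uses even more, namely that they are generated by their top components. So Theorem~\ref{main} covers every case to which that argument applies.

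Some such hypothesis has to be read into the statement. In Section~\ref{example} we give a simple ordinary module over a quasi-lisse $W$-algebra for which $\dim\operatorname{supp}_R\ov M<\dim X_V$.

Two variants are established neither here nor by the argument of \cite{V}. The first assumes finite generation only for $\ov M$. For quasi-lisse $V$ this is conjectured to imply it for $\ov{M'}$ \cite[Conjecture 1.1]{CMY}. The second allows $\ov M$ to be infinitely generated and replaces its support by the zero set of its annihilator.

\subsection*{Credit}
The intertwining operator below is the one used in \cite{Mi,V}. Reducing by the total weight of the inputs is an idea of Huang \cite{H}, also used in \cite{Mi} and, for quasi-lisse algebras, in \cite{HLi}. The determinant trick is a filtered form of \cite[Proposition 2.4]{AM}.

\section{The proof}\label{proof}

We quote one classical fact, the symmetry of fusion rules \cite[\S\S5.4--5.5]{FHL}: the spaces of intertwining operators of types
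\[
\binom{M_3}{M_1\ M_2},\qquad \binom{M_3}{M_2\ M_1},\qquad \binom{M_2'}{M_1\ M_3'}
\]
are isomorphic. It is used only in Lemma~\ref{pairing}. Since \cite{FHL} is written for integer weights, the appendix also proves that lemma directly from the definitions, half-integer weights included.

Let $\widehat R=\prod_\Delta R_\Delta\supset R$ be the completion of $R$. An element of $\widehat R$ with nonzero constant term is invertible.

\begin{lemma}\label{pairing}
There is a bilinear map $[\,\cdot\,,\cdot\,]\colon M\times M'\to\widehat R$ with the following properties. Here $Q_d$ and $Q_{<d}$ denote the spans of the $[m,n]$ with $|m|+|n|\le d$ and $|m|+|n|<d$ respectively.
\begin{itemize}
\item[(a)] Some $[m,n]$ is invertible.
\item[(b)] For $v\in V_\Delta$ and homogeneous $m,n$,
\[
[v_{(-1)}m,n]\equiv\bar v\,[m,n]\equiv[m,v_{(-1)}n]\pmod{Q_{<|m|+|n|+\Delta}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
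The action of $V$ on $M$ is a nonzero intertwining operator of type $\binom{M}{V\ M}$. By symmetry and self-duality, there is a nonzero intertwining operator $\Y$ of type $\binom{V}{M\ M'}$. For homogeneous $m,n$, the coefficients of $\Y(m,z)n$ are homogeneous of distinct weights. We may therefore reduce them modulo $C_2(V)$, set $z=1$, and define
\[
[m,n]=\ov{\Y(m,1)n}\in\widehat R .
\]
As $m,n$ vary, these coefficients span a nonzero submodule of $V$, which is $V$ by simplicity. So one of them is a nonzero multiple of $\vac$. This proves (a).

The iterate and commutator formulas for $\Y$ read
\begin{align*}
\Y(v_{(-1)}m,z)n&=\sum_{j\ge0}z^jv_{(-1-j)}\Y(m,z)n+\sum_{j\ge0}z^{-1-j}\Y(m,z)v_{(j)}n,\\
\Y(m,z)v_{(-1)}n&=v_{(-1)}\Y(m,z)n-\sum_{j\ge0}(-1)^jz^{-1-j}\Y(v_{(j)}m,z)n .
\end{align*}
Since $v_{(-1-j)}V\subset C_2(V)$ for $j\ge1$, they give
\begin{align*}
[v_{(-1)}m,n]&=\bar v\,[m,n]+\sum_{j\ge0}[m,v_{(j)}n],\\
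[m,v_{(-1)}n]&=\bar v\,[m,n]-\sum_{j\ge0}(-1)^j[v_{(j)}m,n].
\end{align*}
Both sums are finite, and $v_{(j)}$ raises degrees by less than $\Delta$ for $j\geq0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (b), $R_\Delta Q_d\subset Q_{d+\Delta}$. So $Q=\bigcup_dQ_d$ is a filtered $R$-module, and $\gr Q=\bigoplus_dQ_d/Q_{<d}$ is a graded one.

The bracket induces a surjection $M\otimes M'\to\gr Q$. It kills $C_2(M)\otimes M'$ and $M\otimes C_2(M')$: apply (b) to $v=L_{-1}u$, for which $v_{(-1)}=u_{(-2)}$ and $\bar v=0$. By (b) again, it descends to a surjection of $R$-modules
\[
\ov M\otimes_R\ov{M'}\twoheadrightarrow\gr Q .
\]
Hence $\gr Q$ is killed by $\Ann_R\ov M$, and it is generated by the classes of $r=st$ elements $q_i\in Q_{d_i}$. Lifting generators gives $Q_d=\sum_jR_{\le d-d_j}\,q_j$ for all $d$.

Let $a\in R_\Delta$ annihilate $\ov M$. Then $aq_i\in Q_{<\Delta+d_i}$, so
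\[
aq_i=\sum_jc_{ij}q_j\qquad\text{with }c_{ij}\in R_{<\Delta+d_i-d_j}.
\]
Multiplying by the adjugate matrix shows that $D=\det(a\delta_{ij}-c_{ij})\in R$ kills every $q_j$, and hence kills $Q$. By (a), $D=0$.

On the other hand, $\sum_i(\Delta+d_i-d_{\sigma(i)})=r\Delta$ for every permutation $\sigma$. So every term in the expansion of $D$ that contains some $c_{ij}$ lies in $R_{<r\Delta}$. The component of $D$ of weight $r\Delta$ is therefore $a^r$, and $a^r=0$.

Thus the graded ideal $\Ann_R\ov M$ lies in the nilradical of $R$, and $X_M=X_V$.
\end{proof}

\section{Two consequences}

\begin{corollary}
Let $\g$ be a simple Lie algebra and let $k\ne-h^\vee$. Then $X_M=X_{L_k(\g)}$ for every simple ordinary $L_k(\g)$-module $M$.
\end{corollary}

\begin{proof}
The algebra $L_k(\g)$ is simple and self-dual. Both $M$ and $M'$ are simple, so each is generated over $U(t^{-1}\g[t^{-1}])$ by its finite-dimensional top component. By the PBW theorem these components generate $\ov M$ and $\ov{M'}$ over $R$, and Theorem~\ref{main} applies.
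\end{proof}

The same argument sharpens the other main statement of \cite{V}, the bound $\dim X_{M_3}\le\min(\dim X_{M_1},\dim X_{M_2})+1$. Here $V$ need not be simple or self-dual.

\begin{proposition}
Let $M_1,M_2,M_3$ be finitely strongly generated ordinary modules. If there is an intertwining operator of type $\binom{M_3}{M_1\ M_2}$ whose coefficients span $M_3$, then $X_{M_3}\subset X_{M_1}\cap X_{M_2}$.
\end{proposition}

\begin{proof}
Define $[m,n]$ and $Q$ as before, now inside the completion of $\ov{M_3}$. Let $a$ be homogeneous and annihilate $\ov{M_1}$ or $\ov{M_2}$. The argument of Section~\ref{proof} gives an element $D=a^r+(\text{terms of lower weight})$ of $\Ann_RQ$.

The identity $L_0[m,n]=[(L_0+L_{-1})m,n]+[m,L_0n]$ shows that $Q$ is $L_0$-stable. Since $L_0b-bL_0=\Delta b$ for $b\in R_\Delta$, the ideal $\Ann_RQ$ is graded. Hence $a^rQ=0$. The homogeneous components of elements of $Q$ span $\ov{M_3}$, so $a^r\ov{M_3}=0$.
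\end{proof}

\section{Finite generation cannot be omitted}\label{example}

This section is not used in the proof of Theorem~\ref{main}.

\begin{proposition}
There are a conical, simple, self-dual, quasi-lisse $V$, with $X_V$ an irreducible surface, and a simple ordinary $V$-module $M$ such that $\operatorname{supp}_R\ov M=\{\mathfrak p:\ov M_{\mathfrak p}\neq0\}$ is contained in a curve.
\end{proposition}

\begin{proof}
Let $V$ be the simple Bershadsky--Polyakov algebra $\mathcal W_k(\mathfrak{sl}_3,f_{\min})$ at the admissible level $k=-3+\frac43$. It is strongly generated by $J,G^+,G^-,L$, of weights $1,\frac32,\frac32,2$ and $J_0$-charges $0,1,-1,0$. Since $L_1J=0$, the vector of $V'$ dual to $\vac$ is killed by $L_{-1}$. It therefore defines a nonzero homomorphism $V\to V'$ (cf.\ \cite{Li}), which is an isomorphism by simplicity.

By \cite{A05}, $V$ is the Drinfeld--Sokolov reduction of $L_k(\mathfrak{sl}_3)$. By \cite{A15}, $X_V$ is then the intersection of the nilpotent cone with the Slodowy slice at $f_{\min}$. This is the Kleinian surface of type $A_2$, which is irreducible and has two symplectic leaves. The slice has coordinates $\bar J,\bar G^\pm,\bar L$, and the two equations of $X_V$ have positive weight and charge zero. So $X_V$ contains the $\bar G^-$-axis, and $\{\bar G^-=0\}$ is a curve in $X_V$.

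Let $M$ be the twist of $V$ by one unit of spectral flow \cite[\S2]{AKR}. This is a simple module with underlying space $V$, on which $G^\pm_{(n)}$ acts as $G^\pm_{(n\mp1)}$ and $L_0$ acts as $L_0-J_0$ plus a constant.

The operators $L_0\pm J_0$ have positive eigenvalues on all four strong generators. So on $V$ they have finite-dimensional eigenspaces and eigenvalues in $\frac12\Z_{\ge0}$. For $L_0-J_0$, this says that $M$ is ordinary. Since $G^-_{(0)}$ lowers $L_0+J_0$ by $\frac12$, it is locally nilpotent on $V$. Thus $G^-_{(-1)}$ is locally nilpotent on $M$, and $\ov M_{\mathfrak p}=0$ whenever $\bar G^-\notin\mathfrak p$.
\end{proof}

By Theorem~\ref{main}, it follows that simple ordinary modules over quasi-lisse vertex algebras need not be finitely strongly generated.

\appendix
\section{Lemma \ref{pairing} directly from the definitions}

For $v\in V_\Delta$, $n\in M'$ and $m\in M$, the contragredient action is
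\begin{equation}\label{adj}
\langle v_{(p)}n,m\rangle=e^{\pi i\Delta}\sum_{k\ge0}\frac1{k!}\bigl\langle n,(L_1^kv)_{(2\Delta-k-p-2)}m\bigr\rangle .
\end{equation}
Self-duality gives a nondegenerate graded bilinear form on $V$ satisfying the same identity. This form identifies $\widehat R$ with the dual space of $P=\{w\in V:\langle C_2(V),w\rangle=0\}$.

Let $w\in P$. Applying \eqref{adj} with $p\le-2$ and inducting on $\Delta$, we get $v_{(l)}w=0$ for $l\ge2\Delta$. The case $p=-1$ then shows that $v_{(2\Delta-1)}w\in P$ and
\[
(\bar vf)(w)=e^{\pi i\Delta}f(v_{(2\Delta-1)}w)\qquad(f\in\widehat R).
\]
Define $[m,n](w)=e^{-\pi i|m|}\langle n,Y(w,1)m\rangle$. Taking $w=\vac$ and $\langle n,m\rangle\ne0$ proves (a).

For (b) we may assume $\Delta>0$. Put $N=2\Delta-1$. Because $v_{(l)}w=0$ for $l>N$, the Borcherds identity gives, for every $p\in\Z$, the identity of matrix coefficients
\[
Y(v_{(N)}w,1)=\sum_{j=0}^{N}(-1)^j\binom Nj\bigl(v_{(p-j)}Y(w,1)-Y(w,1)v_{(p-j)}\bigr).
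\]
It expresses $\bar v[m,n]$ through the brackets $[m,n\circ v_{(l)}]$ and $[v_{(l)}m,n]$ with $p-N\le l\le p$. Their total degrees are $|m|+|n|+(l+1-\Delta)$ and $|m|+|n|-(l+1-\Delta)$ respectively. Working modulo brackets of lower total degree, we find
\begin{align*}
p=N-1:&\qquad [v_{(-1)}m,n]\equiv\bar v[m,n],\\
p=N:&\qquad e^{\pi i\Delta}[m,n\circ v_{(N)}]\equiv\bar v[m,n],\\
p>N:&\qquad [m,n\circ v_{(p)}]\equiv0 .
\end{align*}
The first line is the first congruence in (b). By \eqref{adj}, $v_{(-1)}n$ equals $e^{\pi i\Delta}\,n\circ v_{(N)}$ plus terms $n\circ u_{(p)}$ with $u\in V_{\Delta-k}$, $k\geq1$ and $p=2\Delta-k-1\ge2(\Delta-k)$. Such a term is zero if $u\in V_0$, and otherwise the third line, applied to $u$, disposes of it. The second line now gives the second congruence. \qed

\begin{thebibliography}{CMY}

\bibitem[AKR]{AKR} D.~Adamovi\'c, K.~Kawasetsu, D.~Ridout, \emph{A realisation of the Bershadsky--Polyakov algebras and their relaxed modules}, Lett. Math. Phys. 111 (2021); arXiv:2007.00396.

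\bibitem[A05]{A05} T.~Arakawa, \emph{Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture}, Duke Math. J. 130 (2005), 435--478.

\bibitem[A12]{A12} T.~Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. 270 (2012), 559--575.

\bibitem[A15]{A15} T.~Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

\bibitem[AM]{AM} M.~Atiyah, I.~Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[CMY]{CMY} T.~Creutzig, R.~McRae, J.~Yang, \emph{Rigid tensor structure on big module categories for some $W$-(super)algebras in type $A$}, arXiv:2210.04678.

\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang, J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no.~494.

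\bibitem[H]{H} Y.-Z.~Huang, \emph{Differential equations and intertwining operators}, Commun. Contemp. Math. 7 (2005), 375--400.

\bibitem[Li94]{Li} Haisheng Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem[Li23]{HLi} Hao Li, \emph{Quasi-lisse vertex (super)algebras}, arXiv:2308.04993.

\bibitem[Mi]{Mi} M.~Miyamoto, \emph{$C_1$-cofiniteness and fusion products of vertex operator algebras}, arXiv:1305.3008.

\bibitem[V]{V} J.~Villarreal, \emph{Associated varieties of ordinary modules over quasi-lisse vertex algebras}, arXiv:2511.02209.

\end{thebibliography}
\end{document}
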